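\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\LL{{\mathcal L}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[A short route to the geometry of $L_0$.]
      {A short route to the geometry of $L_0$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton, Koldobsky, Yaskin and Yaskina showed that linear maps, multiplicative sums and
radial limits generate from the Euclidean ball precisely the unit balls of the spaces
that embed in $L_0$, and that these include all origin-symmetric convex bodies in $\R^3$
but not in $\R^n$, $n\ge 4$. We give a short self-contained proof of this theorem, with
no distributions, fractional derivatives or special functions. The description of the
class follows from rotation invariance and Dini's theorem, the three-dimensional case
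from Fourier inversion for one Schwartz function and Brunn's theorem, and the
counterexample from Archimedes' theorem on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

The {\it multiplicative sum} $K+_0L$ of two origin-symmetric star bodies in $\R^n$ is the
body whose Minkowski functional is the geometric mean of theirs,
$$\|x\|_{K+_0L}=\sqrt{\|x\|_K\|x\|_L}.$$
Which bodies can be reached from the Euclidean ball by such sums, invertible linear maps
and limits in the radial metric?

Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY} posed this question and answered it.
One reaches exactly the unit balls of the spaces that embed in $L_0$
\cite[Theorem 5.4]{KKYY}. Every origin-symmetric convex body in $\R^3$ is among them
\cite[Corollaries 4.3 and 5.5]{KKYY}, and for each $n\ge4$ there is one in $\R^n$ that is
not \cite[Theorem 4.4]{KKYY}. The purpose of this note is to give a simpler proof of all
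three assertions; see Theorem \ref{Thm:main} and Corollary \ref{Cor:main}.

The original proof first characterizes embedding in $L_0$ by the sign of the distribution
$(\ln\|\cdot\|_K)^\wedge$ away from the origin. It then computes this distribution for
smooth bodies, by a limiting argument in the formula of Gardner, Koldobsky and
Schlumprecht \cite{GKS} for fractional derivatives of section functions. Finally, it
computes the distribution for ellipsoids and shows that the resulting kernels form an
approximate identity on the sphere. The last step is modelled on the theorem of Goodey
and Weil \cite{GW} that intersection bodies are limits of radial sums of ellipsoids; see
\cite{GZ}, \cite{M} for extensions and other proofs of that theorem. The later papers on
$L_0$ that we know, such as \cite{K3} and \cite{KZ}, rely on the results of \cite{KKYY}
and do not reprove them.

Here the Fourier criterion and the section formula are neither used nor reproved. To
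obtain ellipsoids, we replace $|(x,\xi)|$ by $((x,\xi)^2+t^2|x|^2)^{1/2}$ in the
definition of embedding; the convergence as $t\downarrow0$ is monotone, and therefore
uniform. To pass to limits of bodies, we average the definition over ellipsoids, which
makes its kernel continuous. In $\R^3$ we read the representing measure off the Fourier
transform of $\exp(-\|x\|^{2m})$. In higher dimensions we compare two spherical averages
of the norm of the cube.

Several ingredients have precedents. Our averaging formula is the analogue for $p=0$ of
the Gaussian embeddings in $L_p$, $p<0$, of \cite{KK} and \cite[Section 2]{KZ}. The use
of one-dimensional marginals in Theorem \ref{Thm:3dim} is L\'evy's argument for stable
laws \cite{Le}, applied to a signed density. For probability measures its connection with
$L_0$ is known, see \cite{Li} and the introduction to \cite{K3}. Positivity in $\R^3$
comes from Brunn's theorem, as it does in \cite{GKS} and \cite{KKYY}. That the cube is a
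counterexample can also be deduced from \cite{K1} and \cite[Theorem 6.3]{KKYY}. None of
the results on embeddings just mentioned is needed below.

\section{Embedding in $L_0$ and its first properties.}

By a {\it star body} we mean a set $K=\{x\in\R^n:\|x\|_K\le1\}$, where $\|\cdot\|_K$ is
continuous, even, positively homogeneous of degree one, and positive outside the origin.
The {\it radial distance} between $K$ and $L$ is the maximum of
$\big|\|x\|_K^{-1}-\|x\|_L^{-1}\big|$ on $S^{n-1}$, and limits are taken within the class
of star bodies. Thus $K_j\to K$ if and only if $\ln\|\cdot\|_{K_j}\to\ln\|\cdot\|_K$
uniformly on $S^{n-1}$ or, by homogeneity, on $\R^n\setminus\{0\}$. Ellipsoids are
centered at the origin, $|\cdot|$ is the Euclidean norm, and $\sigma$ is the rotation
invariant probability measure on the sphere.

\begin{Def}[\cite{KKYY}]
The space $(\R^n,\|\cdot\|_K)$ embeds in $L_0$ if, for some finite Borel measure $\mu$ on
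$S^{n-1}$ and some $C\in\R$,
\begin{equation}\label{repr}
\ln\|x\|_K=\int_{S^{n-1}}\ln|(x,\xi)|\,d\mu(\xi)+C\qquad\mbox{for all }x\ne0.
\end{equation}
We denote the class of such star bodies $K$ by $\LL_n$.
\end{Def}

Replacing $x$ by $2x$ shows that $\mu$ must be a probability measure. Conversely, for a
probability measure it suffices to check (\ref{repr}) on the sphere. The logarithmic
kernels that we integrate over spheres are bounded above, so Fubini's theorem and the
monotone convergence theorem for decreasing families apply to them.

The number $c=\int_{S^{n-1}}\ln|\theta_1|\,d\sigma(\theta)$ is finite, and rotation
invariance gives
\begin{equation}\label{ball}
\int_{S^{n-1}}\ln|(y,\theta)|\,d\sigma(\theta)=\ln|y|+c,\qquad y\ne0.
\end{equation}

\begin{Lem}\label{Lem:easy}
The class $\LL_n$ contains the Euclidean ball and is closed under multiplicative sums and
invertible linear maps.
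\end{Lem}
\noindent{\bf Proof.} The first claim is (\ref{ball}). For $K+_0L$, average the two
measures and the two constants. If $K$ satisfies (\ref{repr}) and $T$ is invertible, then
$\|Tx\|_K$ satisfies it with the image of $\mu$ under $\xi\mapsto T^*\xi/|T^*\xi|$ and
the constant $C+\int\ln|T^*\xi|\,d\mu(\xi)$. \qed

\section{A characterization of subspaces of $L_0$ by averages.}

The kernel in (\ref{repr}) is unbounded, so one cannot simply pass to a weak limit of
measures there. We therefore restate (\ref{repr}) with continuous kernels.

\begin{Thm}\label{Thm:average}
Let $K$ be a star body, $\mu$ a probability measure on $S^{n-1}$ and $C\in\R$. Then
{\rm(\ref{repr})} holds if and only if, for every symmetric positive definite matrix $A$,
\begin{equation}\label{average}
\int_{S^{n-1}}\ln\|A\theta\|_K\,d\sigma(\theta)
=\int_{S^{n-1}}\ln|A\xi|\,d\mu(\xi)+C+c.
\end{equation}
\end{Thm}
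\noindent{\bf Proof.} To get (\ref{average}), put $x=A\theta$ in (\ref{repr}), integrate
in $\theta$, and use (\ref{ball}) with $y=A\xi$.

For the converse, fix $x\in S^{n-1}$. For $0<t\le1$, let $A_t$ fix $x$ and act on
$x^\perp$ as multiplication by $t$. If $\theta\in S^{n-1}$ and $t\downarrow0$, then
$A_t\theta\to(x,\theta)x$, and $|A_t\theta|$ decreases from $1$ to $|(x,\theta)|$. In
particular,
$$\big|\ln\|A_t\theta\|_K\big|\le
\max_{S^{n-1}}\big|\ln\|\cdot\|_K\big|+\big|\ln|(x,\theta)|\big|,$$
and this bound is $\sigma$-integrable. Put $A=A_t$ in (\ref{average}) and let
$t\downarrow0$. By dominated convergence and (\ref{ball}), the left-hand side tends to
$\ln\|x\|_K+c$. By monotone convergence, the right-hand side tends to
$\int\ln|(x,\xi)|\,d\mu(\xi)+C+c$. This is (\ref{repr}). \qed

\begin{Cor}\label{Cor:closed}
The class $\LL_n$ is closed in the radial metric.
\end{Cor}
\noindent{\bf Proof.} Let $K_j\to K$, where $K_j$ satisfies (\ref{repr}) with $\mu_j$ and
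$C_j$. Passing to a subsequence, we may assume that $\mu_j$ converges weakly to a
probability measure $\mu$. For each fixed $A$, the two integrals in (\ref{average}) for
$K_j,\mu_j$ converge to those for $K,\mu$, because $\ln|A\xi|$ is continuous on the
sphere. Hence $C_j$ has a finite limit $C$, and $K,\mu,C$ satisfy (\ref{average}) for
every $A$. Now apply Theorem \ref{Thm:average}. \qed

\section{Convex bodies in dimensions three and higher.}

We use two classical facts. {\it Brunn's theorem} (see \cite[Chapter 2]{K2}) says that,
among parallel hyperplane sections of an origin-symmetric convex body, the central one
has the largest volume. {\it Archimedes' theorem} says that if $y$ is uniformly
distributed on $S^2$ and $v\in\R^3\setminus\{0\}$, then $(y,v)$ is uniformly distributed
on $[-|v|,|v|]$. The Fourier transform is $\hat f(x)=\int f(y)e^{-i(x,y)}\,dy$.

\begin{Thm}\label{Thm:3dim}
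If $K$ is an origin-symmetric convex body in $\R^3$, then $K\in\LL_3$.
\end{Thm}
\noindent{\bf Proof.} Let $\nu$ be the uniform probability measure on the polar body
$K^\circ$. As $m\to\infty$, the norms $\big(\int(x,u)^{2m}d\nu(u)\big)^{1/2m}$ increase
to $\max_{u\in K^\circ}|(x,u)|=\|x\|_K$, uniformly on $S^2$ by Dini's theorem. By
Corollary \ref{Cor:closed}, we may therefore assume that $\|x\|_K^{2m}$ is a polynomial
for some positive integer $m$. Then
$$\phi(x)=\exp(-\|x\|_K^{2m})$$
is an even Schwartz function. So $\phi=\hat h$, where $h$ is a real even Schwartz
function and $\int h=\phi(0)=1$.

For $x\ne0$, the image of the signed measure $h(y)\,dy$ under the map
$y\mapsto(x,y)/\|x\|_K$ has Fourier transform
$s\mapsto\phi(sx/\|x\|_K)=\exp(-s^{2m})$. Thus this image does not depend on $x$, and
neither does the absolutely convergent integral
$$\int_{\R^3}\ln\frac{|(x,y)|}{\|x\|_K}\,h(y)\,dy
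=\int_{\R^3}\ln|(x,y)|\,h(y)\,dy-\ln\|x\|_K .$$
Write $y=r\xi$ in polar coordinates and absorb $\int\ln|y|\,h(y)\,dy$ in the constant.
With $d\xi$ the surface measure, we get
$$\ln\|x\|_K=\int_{S^2}\ln|(x,\xi)|\,w(\xi)\,d\xi+C,\qquad
w(\xi)=\int_0^\infty r^2h(r\xi)\,dr.$$

The function $w$ is continuous, and it remains to see that $w\ge0$. Fix $\xi\in S^2$, and
let $g(s)$ be the integral of $\phi$ over the plane $\{x:(x,\xi)=s\}$. Then $g$ is a
Schwartz function and $\hat g(r)=\hat\phi(r\xi)=(2\pi)^3h(r\xi)$, so Fourier inversion
gives
$$g''(0)=-\frac1{2\pi}\int_\R r^2\hat g(r)\,dr=-8\pi^2w(\xi).$$
On the other hand, $\phi=\int_0^1\chi_{\{\phi\ge\lambda\}}\,d\lambda$, and the sets
$\{\phi\ge\lambda\}$, $0<\lambda<1$, are dilates of $K$. By Brunn's theorem $g$ has a
maximum at $0$. Hence $g''(0)\le0$ and $w(\xi)\ge0$. \qed

\begin{Thm}\label{Thm:cube}
If $n\ge4$, the cube $[-1,1]^n$ does not belong to $\LL_n$.
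\end{Thm}
\noindent{\bf Proof.} Let $S^2$ be the unit sphere in the span of $e_1,e_2,e_3$. For
$y\in S^2$ we have $\|y\|_\infty\ge1/\sqrt3>1/2$, so
\begin{equation}\label{flat}
\|y+e_4/2\|_\infty=\|y\|_\infty .
\end{equation}
Suppose that $\|\cdot\|_\infty$ satisfies (\ref{repr}). Taking $x=e_1$ and $x=e_4$, we
see that $\xi_1\xi_4\ne0$ for $\mu$-almost every $\xi$. For such a $\xi$ put
$a=(\xi_1^2+\xi_2^2+\xi_3^2)^{1/2}>0$ and $b=\xi_4/2\ne0$. Since $\ln|s|$ is strictly
increasing in $|s|$, Archimedes' theorem gives
\begin{align*}
\int_{S^2}\ln|(y+e_4/2,\xi)|\,d\sigma(y)&=\frac1{2a}\int_{b-a}^{b+a}\ln|s|\,ds\\
&>\frac1{2a}\int_{-a}^{a}\ln|s|\,ds=\int_{S^2}\ln|(y,\xi)|\,d\sigma(y).
\end{align*}
By (\ref{repr}), (\ref{flat}) and Fubini's theorem, however, the two ends of this strict
inequality have the same finite integral with respect to $\mu$, namely
$\int_{S^2}\ln\|y\|_\infty\,d\sigma(y)-C$. This is a contradiction. \qed

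\section{Multiplicative sums of ellipsoids.}

We can now identify the bodies generated by the ball.

\begin{Thm}\label{Thm:main}
For a star body $K$ in $\R^n$ the following are equivalent.

i) The space $(\R^n,\|\cdot\|_K)$ embeds in $L_0$.

ii) $K$ is a limit, in the radial metric, of bodies with Minkowski functionals
$\|x\|_{E_1}^{\lambda_1}\cdots\|x\|_{E_k}^{\lambda_k}$, where the $E_i$ are ellipsoids,
$\lambda_i>0$ and $\lambda_1+\cdots+\lambda_k=1$.

iii) $K$ belongs to the smallest class of star bodies that contains the Euclidean ball
and is closed under invertible linear maps, multiplicative sums and limits in the radial
metric.
\end{Thm}
\noindent{\bf Proof.} Assume i), and let $\mu$ and $C$ be as in (\ref{repr}). For $t>0$
and $\xi\in S^{n-1}$ define an ellipsoid $E(t,\xi)$ by
$$\|x\|_{E(t,\xi)}=e^C\big((x,\xi)^2+t^2|x|^2\big)^{1/2},$$
and put
$$f_t(x)=\int_{S^{n-1}}\ln\|x\|_{E(t,\xi)}\,d\mu(\xi),\qquad x\in S^{n-1}.$$
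The functions $f_t$ are continuous. By monotone convergence and (\ref{repr}), they
decrease to the continuous function $\ln\|x\|_K$ as $t\downarrow0$, and by Dini's theorem
the convergence is uniform. For fixed $t$ the integrand is uniformly continuous in
$(x,\xi)$. So $f_t$ is uniformly approximated by the Riemann sums
$\sum_i\mu(B_i)\ln\|x\|_{E(t,\xi_i)}$, where the $B_i$ are finitely many Borel sets of
small diameter that partition the sphere, and $\xi_i\in B_i$. Dropping the terms with
$\mu(B_i)=0$, we get ii).

Assume ii). After an arbitrarily small change of the weights that keeps their sum equal
to $1$, all $\lambda_i$ are multiples of $2^{-N}$ for some $N$. The product is then the
geometric mean of the norms of $2^N$ ellipsoids, with repetitions, and is obtained from
them by $N$ rounds of multiplicative summation in pairs. Ellipsoids are linear images of
the ball, so iii) holds.

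Finally, iii) implies i) by Lemma \ref{Lem:easy} and Corollary \ref{Cor:closed}. \qed

\begin{Cor}\label{Cor:main}
Starting from the Euclidean ball, the three operations produce every origin-symmetric
convex body in $\R^3$. For each $n\ge4$ they fail to produce the cube in $\R^n$.
\end{Cor}
\noindent{\bf Proof.} Combine Theorem \ref{Thm:main} with Theorems \ref{Thm:3dim} and
\ref{Thm:cube}. \qed

\end{document}
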